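\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pat}{1(l+1)l\ldots 2}

\begin{document}

\title{A short proof of the internal zeros theorem\\ for pattern frequency sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The frequency sequence of a pattern $q$ counts the permutations of length $n$
according to their number of copies of $q$. B\'ona, Sagan and Vatter proved that
for $q=\pat$, $l\ge2$, it has internal zeros for infinitely many $n$, and they
asked for a simpler proof. We give one that is self-contained and treats all $l$
at once. It yields $l-1$ consecutive zeros where the original yields one. We also
recover, without a computer, their results that for $q=132$ infinitely many of
the sequences have no internal zero, and that each has at most one, lying one or
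two places before the last nonzero term.
\end{abstract}

\section{Introduction}

A {\em copy} of a pattern $q$ in a permutation $p$ is a subsequence of $p$ that is
order isomorphic to $q$. We denote the number of copies by $c_q(p)$. For instance,
$c_{132}(1432)=3$, the copies being $143$, $142$ and $132$. Put
\[
S_{n,q}(c)=\#\{p\in S_n : c_q(p)=c\},\qquad M_{n,q}=\max_{p\in S_n}c_q(p),
\]
and call $p\in S_n$ {\em optimal} if $c_q(p)=M_{n,q}$. An {\em internal zero} of the
{\em frequency sequence} $(S_{n,q}(c))_{c\ge0}$ is an index at which the sequence
vanishes although it has nonzero terms on both sides.

Internal zeros are easy to find for a monotone pattern of length $l\ge3$ when
$n>l$. One permutation has $\binom nl$ copies. Any other has two entries in the
wrong order, and so misses at least $\binom{n-2}{l-2}\ge2$ copies. B\'ona, Sagan and
Vatter~\cite{BSV} made this observation and then took up the much harder patterns
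$\pat$. The following theorem contains their main results.

\begin{theorem}\label{main}
Let $q=\pat$ with $l\ge2$, and write $M_n=M_{n,q}$.
\begin{enumerate}
\item[(i)] For infinitely many $n$, all of $M_n-1,\ldots,M_n-(l-1)$ are internal
zeros of the frequency sequence.
\item[(ii)] If $q=132$, then for infinitely many $n$ there is no internal zero.
\item[(iii)] If $q=132$, then for every $n$ there is at most one internal zero, and
it can only be $M_n-1$ or $M_n-2$.
\end{enumerate}
\end{theorem}

Part (i) is proved in~\cite{BSV} for the single value $M_n-1$. That proof occupies
Sections 5--7 of the paper, which closes by asking for a simpler one. Hildebrand,
Sagan and Vatter~\cite{HSV} later obtained further bounds on $M_n$ and on the shape
of optimal permutations, but we know of no other proof of the theorem.

We keep the plan of~\cite{BSV}, which is to carry a gap from one length to a larger
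one by appending a decreasing layer. There are two main savings. First, a single
inequality, Lemma~\ref{key}, compares all possible lengths of that layer at once.
It replaces the estimates on layer lengths, the nested inductions and the
bimodality theorem of~\cite[Sections 5 and 6]{BSV}, including the separate analysis
for $l=2$. Second, a direct count, Lemma~\ref{last}, replaces the structure theory
of optimal and almost optimal posets in~\cite[Section 7]{BSV}. Borrowed ideas are
credited where they appear, and everything we use is proved.

\section{The pattern $q=\pat$ and the last layer}

From now on $l\ge2$ and $q=\pat$ are fixed, and we drop $q$ from the notation. Thus
$M_0=\cdots=M_l=0$ and $M_{l+1}=1$. Let $c(p;x)$ be the number of copies containing
the entry $x$ of $p$, and let $p-x$ be the permutation left when $x$ is deleted.

Say that an entry $x$ is {\em below} an entry $y$ if $x$ is both smaller than $y$ and
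to its left. The words {\em above}, {\em maximal} and {\em incomparable} refer to
this partial order. A copy of $q$ consists of $l$ pairwise incomparable entries, its
{\em top}, and one entry below all of them, its {\em root}. A maximal entry is never
a root.

Let $\delta_m=m\ldots21$, and let $r\oplus\sigma$ be the permutation $r$ followed by
$\sigma$, with each entry of $\sigma$ increased by the length of $r$. As
in~\cite{BSV}, we call $p$ {\em layered on top}, or {\em LOT}, if $p=r\oplus\delta_m$
with $m\ge1$ and $r$ possibly empty. The {\em last layer} $\delta_m$ is then the set of
maximal entries. Call two maximal entries {\em twins} if they have the same entries
below them. Since every nonmaximal entry is below a maximal one, $p$ is LOT exactly
when all its maximal entries are twins.

For $r\in S_i$ we have $c(r\oplus\delta_{n-i})=c(r)+i\binom{n-i}l$. So for
$0\le i\le n$ we define
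\[
c_{n,i}=M_i+i\binom{n-i}{l},\qquad d_{n,i}=M_n-c_{n,i}.
\]
Then $d_{n,i}\ge0$, and
\begin{equation}\label{split}
M_n-c(r\oplus\delta_{n-i})=d_{n,i}+\bigl(M_i-c(r)\bigr).
\end{equation}

Given distinct maximal entries $x$ and $y$, the {\em move} $x\to y$ deletes $x$ and
inserts a new entry $y'$ immediately to the right of $y$ and immediately under it in
value. Thus $y'$ is a twin of $y$. This form of Zykov symmetrization~\cite{Z} goes
back to Stromquist's work on posets~\cite{S}; see also~\cite{AAHHS}, and~\cite{H} for
directed graphs. The statistic $\mu$ in the next proof is taken from~\cite{BSV}.

\begin{lemma}\label{moves}
Every nonempty permutation can be made LOT by finitely many moves, none of which
decreases the number of copies of $q$.
\end{lemma}

\begin{proof}
The move $x\to y$ destroys $c(p;x)$ copies. It creates at least $c(p;y)$ copies:
given a copy containing $y$, put $y'$ in place of $x$ if the copy contains $x$, and in
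place of $y$ if it does not. This is an injection into the copies containing $y'$.

Let $\mu(p)$ be the largest size of a class of twins. If $p$ is not LOT, take $y$ in a
class of that size and a maximal entry $x$ outside it. If $c(p;x)>c(p;y)$, the move
$y\to x$ increases $c$. Otherwise the move $x\to y$ increases $\mu$ and does not
decrease $c$. The pair $(c,\mu)$ can increase lexicographically only finitely often.
\end{proof}

Applying the lemma to an optimal permutation and using~\eqref{split}, we obtain the
familiar recursion for $M_n$ in the following form.

\begin{corollary}\label{rec}
For each $n\ge1$ there is an $i<n$ with $d_{n,i}=0$. \qed
\end{corollary}

Let $k_n$ be the least such $i$. (The largest is used in~\cite{BSV}.)

\section{Permutations with a prescribed number of $132$-patterns}

Parts (ii) and (iii) of Theorem~\ref{main} depend on knowing that $k_n$ skips no
value. We state our version of this continuity theorem of~\cite{BSV} for all $l$, and
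postpone its proof to Section~\ref{seq}.

\begin{theorem}\label{cont}
We have $k_{l+2}=1$. If $n\ge l+2$ and $k=k_n$, then either $k_{n+1}=k$, or else
$k_{n+1}=k+1$ and
\begin{equation}\label{jump}
n\ge lk+l+\min(k,l-1).
\end{equation}
Moreover, $d_{n,k}\to\infty$ as $n\to\infty$ for each fixed $k$. Hence every positive
integer occurs in $(k_n)_{n\ge l+2}$, and does so finitely often.
\end{theorem}

For the rest of this section $q=132$. Let $A_n=\{c(p):p\in S_n\}$. As $0$ and $M_n$
belong to $A_n$, the internal zeros are the integers in $[0,M_n]$ missing from $A_n$.

We use the construction of~\cite[Section 4]{BSV}. For $0\le s\le\binom m2$ there is a
$\sigma\in S_m$ with $s$ inversions and no copy of $132$. Indeed, by induction on $m$,
we can put $m$ after such a permutation of length $m-1$ with $s$ inversions if
$s\le\binom{m-1}2$, and before one with $s-(m-1)$ inversions otherwise. For $r\in S_i$
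we have $c(r\oplus\sigma)=c(r)+is$, and therefore
\begin{equation}\label{build}
a+is\in A_n\quad\text{whenever } a\in A_i \text{ and } 0\le s\le\tbinom{n-i}2.
\end{equation}
The case $i=1$ shows that $A_n$ contains every integer from $0$ to $\binom{n-1}2$.

\begin{proof}[Proof of Theorem~\ref{main} (ii) and (iii)]
Here are the first values of $c_{n,i}$. By Theorem~\ref{cont}, read from left to
right, the bold entry in column $n$ is $M_n$ and lies in row $k_n$.
\[
\begin{array}{c|cccccccc}
i\backslash n&4&5&6&7&8&9&10&11\\ \hline
1&\mathbf{3}&\mathbf{6}&10&15&21&28&36&45\\
2&2&6&\mathbf{12}&\mathbf{20}&30&42&56&72\\
3&1&4&10&19&\mathbf{31}&\mathbf{46}&\mathbf{64}&85\\
4&3&3&7&15&27&43&63&\mathbf{87}
\end{array}
\]
We have $A_1=A_2=\{0\}$, $A_3=\{0,1\}$ and $A_4=\{0,1,2,3\}$. So among the integers from
$0$ to $c_{n,i}$, the rule~\eqref{build} produces all when $i=1$ or $4$, the even ones
when $i=2$, and those congruent to $0$ or $1$ modulo $3$ when $i=3$. For $n\le10$ this
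leaves only
\[
M_6-1=11,\qquad M_7-3=17,\qquad M_8-2=29,\qquad M_9-2=44.
\]
Since $54132$ has eight inversions and one copy of $132$, we have
$c(12\oplus54132)=17$. Thus (iii) holds for $n\le10$.

Now let $n\ge11$, so that $k=k_n\ge4$. Then $\binom{k-1}2\ge k-1$, so $A_k$ contains
$0,\ldots,k-1$. Put $B=k\binom{n-k}2=M_n-M_k$. By~\eqref{build}, $A_n$ contains
$0,\ldots,B$ as well as $B+a$ for every $a\in A_k$. Hence $M_n-j$ can be an internal
zero for $n$ only if $M_k-j$ is one for $k$. This gives (iii) by induction. It also
gives (ii), because there is no internal zero for length $4$, and every $k\ge4$ equals
$k_n$ for some $n>k$ with $n\ge11$.
\end{proof}

\section{The sequences $(d_{n,i})_{i=0}^{n}$ and $(k_n)_{n\ge l+2}$}\label{seq}

We return to general $l$. Write $\Delta_i=M_{i+1}-M_i$, and note that
\begin{equation}\label{binom}
\binom u{l-1}-\binom v{l-1}=\sum_{j=v}^{u-1}\binom j{l-2}\ge u-v
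\qquad\text{for } u\ge v\ge l-2.
\end{equation}
An {\em optimal chain} is a sequence $\pi_1,\pi_2,\ldots$ of optimal permutations
$\pi_i\in S_i$, each contained as a pattern in the next. Nested optimal permutations
are also used in~\cite[Section 5]{BSV} to bound differences of the $M_i$. The next
lemma is the heart of our proof. Its hypothesis on chains will turn out to hold for
every $n$.

\begin{lemma}\label{key}
Suppose that there is an optimal chain $\pi_1,\ldots,\pi_n$. If $k\ge1$ and
$n\ge lk+2$, then
\[
d_{n,k}+d_{n+1,t}\ge n-lk-1\qquad\text{for all } 0\le t\le n \text{ with } t\ne k,k+1.
\]
\end{lemma}

\begin{proof}
Call the left side $E$, so that $E=M_n+M_{n+1}-c_{n,k}-c_{n+1,t}$.

\medskip\noindent{\em Case 1: $t<k$ or $t>n-k$.}
From $M_n\ge c_{n,t}$ and $M_{n+1}\ge c_{n+1,k}$ we get
\[
E\ge f(k)-f(t),\qquad\text{where } f(s)=c_{n+1,s}-c_{n,s}=s\binom{n-s}{l-1}.
\]
For $1\le s\le k$ we have $n-s\ge l-1$, hence $\binom{n-s}{l-2}\ge l-1$ and
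\[
f(s)-f(s-1)=\frac{n+1-ls}{l-1}\binom{n-s}{l-2}\ge n+1-lk>0.
\]
This settles $t<k$. If $t>n-k$, put $u=n-t$, so that $u<k<t$. Then
$f(t)=t\binom u{l-1}\le u\binom t{l-1}=f(u)$: both sides vanish if $u=0$, and
$\binom s{l-1}/s$ is weakly increasing for $s\ge1$. So the bound on $f(k)-f(u)$ applies.

\medskip\noindent{\em Case 2: $k+2\le t\le n-k$.}
Put $s=t-1$. From $M_n\ge c_{n,s}$ and $M_{n+1}\ge c_{n+1,k+1}$ we get
\[
E\ge\Delta_k+\binom{n-k}l-\Delta_s-\binom{n-s}l.
\]
Fix an occurrence of $\pi_k$ in $\pi_{s+1}$ and an entry $x$ outside it. As $\pi_k$ is
optimal, at most $\Delta_k$ copies of $q$ consist of $x$ and $l$ entries of that
occurrence. At most $\binom sl-\binom kl$ other copies contain $x$. Since
$c(\pi_{s+1}-x)\le M_s$, it follows that
\[
\Delta_s\le c(\pi_{s+1};x)\le\Delta_k+\binom sl-\binom kl.
\]
Hence $E\ge g(k)-g(s)$, where $g(j)=\binom jl+\binom{n-j}l$. The sequence $g$ is convex
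and symmetric about $n/2$, and $k+1\le s\le n-k-1$, so $g(s)\le g(k+1)$. Therefore
\[
E\ge\binom{n-k-1}{l-1}-\binom k{l-1}
 \ge\binom{n-k-1}{l-1}-\binom{(l-1)k}{l-1}\ge n-lk-1
\]
by~\eqref{binom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont}]
We have $c_{l+2,1}=l+1$, while $c_{l+2,i}\le2$ for all other $i<l+2$. So $k_{l+2}=1$, and
the permutations $\pi_i=1\oplus\delta_{i-1}$, $1\le i\le l+2$, form an optimal chain.

Let $n\ge l+2$, $k=k_n$ and $m=n-k$. Assume inductively that $k\ge1$, that $n\ge lk+2$,
and that we have an optimal chain ending in $\pi_n=\pi_k\oplus\delta_m$. Since
$d_{n,k}=0$, Lemma~\ref{key} shows that $k_{n+1}$ is $k$ or $k+1$. In the first case we
extend the chain by $\pi_{n+1}=\pi_k\oplus\delta_{m+1}$, and the induction continues.

In the second case we extend it by $\pi_{n+1}=\pi_{k+1}\oplus\delta_m$. Here
$c_{n+1,k}<c_{n+1,k+1}$, which says that $k\binom m{l-1}<\binom ml+\Delta_k$. An entry of
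$\pi_{k+1}$ lies in at most $\binom kl$ copies, so $\Delta_k\le\binom kl$. Multiplying by
$l/\binom m{l-1}$ and using $k\le m$, we find
\[
lk<(m-l+1)+\max(k-l+1,0)=n-l+1-\min(k,l-1).
\]
This is~\eqref{jump}. It implies $n+1\ge l(k+1)+2$, which completes the induction.

Finally, $d_{n,k}\ge c_{n,k+1}-c_{n,k}$ for $n>k$. For fixed $k$ the right side is a
polynomial in $n$ with leading term $n^l/l!$, so $d_{n,k}\to\infty$.
\end{proof}

We have now built an infinite optimal chain, so Lemma~\ref{key} is available for all
$n$. A second application of it shows that each $K\ge l$ is, for some length, the best
choice of $i$ by a margin of $l$.

\begin{lemma}\label{isolate}
For every $K\ge l$ there is an $N\ge2K+l$ such that $d_{N,t}\ge l$ for all $0\le t<N$
with $t\ne K$.
\end{lemma}

\begin{proof}
Put $k=K-1$, and let $n$ be the last index with $k_n=k$. By~\eqref{jump},
$n\ge lk+2l-1$. Let $N$ be the least integer greater than $n$ with $d_{N,k}\ge l$; it
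exists by Theorem~\ref{cont}. Then $N\ge lK+l\ge2K+l$. For $t<N$ other than $k$ and $K$,
Lemma~\ref{key} gives
\[
d_{N,t}\ge(N-1)-lk-1-d_{N-1,k}.
\]
If $N-1=n$, then $d_{N-1,k}=0$ and the right side is at least $2l-2\ge l$. If $N-1>n$,
then $d_{N-1,k}\le l-1$ and the right side is at least $(2l-1)-(l-1)=l$.
\end{proof}

\section{Almost optimal permutations}

It remains to deal with permutations that are not LOT. We show that the move which
finally makes such a permutation LOT gains at least $l$ copies, provided that the last
layer is long.

\begin{lemma}\label{last}
Let $r\in S_K$, where $K\ge l$, and let $m\ge K+l$. Suppose that $p$ is not LOT and has
a maximal entry $x$ with $p-x=r\oplus\delta_{m-1}$. Then
$c(p)\le c(r\oplus\delta_m)-l$.
\end{lemma}

\begin{proof}
Let $R$ and $T$ be the sets of entries of $p$ forming $r$ and $\delta_{m-1}$. The
quantity to be bounded is
\[
G=c(r\oplus\delta_m)-c(p)=K\binom{m-1}{l-1}-c(p;x).
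\]
In a copy containing $x$, the other $l-1$ entries of the top are incomparable with $x$.
They lie all in $R$ or all in $T$, since every entry of $R$ is below every entry of $T$.
In either case the root lies in $R$.

If $x$ is above some entry of $T$, then it is above all of $R$. So
$c(p;x)\le K\binom{m-2}{l-1}$, and $G\ge K\binom{m-2}{l-2}\ge l$.

Otherwise $x$ is incomparable with all of $T$. Let it be above $a$ entries of $R$ and
incomparable with the other $b=K-a$. We have $b\ge1$ because $p$ is not LOT, and
\[
c(p;x)\le a\binom{m-1}{l-1}+a\binom b{l-1}.
\]
The last term counts certain $l$-subsets of $R$, each containing at least one of the $b$
entries, so it is at most $b\binom{K-1}{l-1}$. By~\eqref{binom},
\[
G\ge b\left(\binom{m-1}{l-1}-\binom{K-1}{l-1}\right)\ge m-K\ge l.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (i)]
Say that $n$ {\em has a gap} if every $p\in S_n$ with $c(p)>M_n-l$ is optimal. The integer
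$l$ has a gap, because $M_l=0$. Suppose that $K\ge l$ has a gap, take $N$ from
Lemma~\ref{isolate}, and put $m=N-K\ge K+l$. By Corollary~\ref{rec}, $d_{N,K}=0$. We show
that $N$ has a gap. Let $p\in S_N$ satisfy $c(p)>M_N-l$.

Suppose first that $p$ is LOT, say $p=r\oplus\delta_{N-t}$ with $t<N$. By~\eqref{split},
\[
M_N-c(p)=d_{N,t}+\bigl(M_t-c(r)\bigr)<l,
\]
and both summands are nonnegative. The choice of $N$ forces $t=K$, and the gap at $K$
then forces $c(r)=M_K$. So $p$ is optimal, and its last layer has length $m$.

Suppose next that $p$ is not LOT. Perform the moves of Lemma~\ref{moves} until a LOT
permutation $p''$ first appears, and let the last move be $x\to y$, applied to $p'$. Since
$c(p'')\ge c(p)$, the previous paragraph gives $p''=r\oplus\delta_m$ with $r\in S_K$. The
new entry $y'$ is maximal in $p''$, so $p'-x=p''-y'=r\oplus\delta_{m-1}$. Now
Lemma~\ref{last} yields $c(p)\le c(p')\le M_N-l$, a contradiction.

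Thus $N>K$ has a gap, and repeating the step gives infinitely many such $N$. For each of
them $M_N\ge K\binom ml\ge l$. So the missing values $M_N-1,\ldots,M_N-(l-1)$ lie strictly
between the attained values $0$ and $M_N$, and they are internal zeros.
\end{proof}

B\'ona, Sagan and Vatter also conjectured that when $l\ge3$ there are internal zeros for
every $n\ge l+1$. The value $n=l+1$ has to be excluded, since $M_{l+1}=1$. Our argument
does not settle the conjecture for $n\ge l+2$, because it avoids the lengths at which two
consecutive choices of the last layer are nearly tied.

\end{document}
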